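# Mach Reflection of V-Shape KP Waves of Arbitrary Profile, Uniformly through the Critical Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior, along the axis of symmetry, of the Kadomtsev–Petviashvili (KP) equation with initial wave $q(x-\gamma|y|)$, where $q$ is any smooth, exponentially decaying profile. Each soliton contained in $q$ produces its own reflection pattern, with its own critical angle. One explicit $\tau$-function describes this pattern below, at and above that angle, and the error is uniform in $\gamma$. For $q=2\,\mathrm{sech}^2x$ this settles the critical case left open by Kodama, Oikawa and Tsuji: the stem has length $\frac14\ln4t+o(1)$ and amplitude $8-4t^{-1/2}+O(t^{-1})$. The highest wave at time $t$ occurs slightly below the critical angle and has amplitude $8-(1+o(1))t^{-1}\ln t$.

---

This Letter concerns the KP equation [1]
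$$(4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0\tag{1}$$
with the V-shape initial wave
$$u(x,y,0)=q(x-\gamma|y|),\qquad\gamma>0 .\tag{2}$$
The problem models a long wave of profile $q$ meeting a wall $y=0$ obliquely. Miles [2] predicted that a soliton reflects regularly at large angles, forms a Mach stem at small angles, and is amplified fourfold at the critical angle between them. Kodama, Oikawa and Tsuji [3] simulated the case $q=2\,\mathrm{sech}^2x$. They observed convergence to an O-type soliton for $\gamma>2$, and to a (3142)-type soliton [4] for $\gamma<2$. At $\gamma=2$ they saw an apparently logarithmic growth of the stem, but obtained no description of the solution.

Later work extended the simulations [5,6] and derived the noncritical patterns from modulation theory [7–9]. These studies place a single soliton on each arm and do not prove convergence. The rigorous stability and scattering theories in [10,11] concern perturbations of exact solitons, and (2) is not a localized perturbation of one. Recently, Quastel and Rodriguez [12] represented KP solutions by a path integral over the Airy line ensemble. We use that representation, together with the path-integral determinants of [13] and the Brownian scattering operator of [14], and we prove the versions needed here.

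Our contribution is the asymptotic analysis. It allows any number of solitons and any radiation in $q$, gives all the phases explicitly, and is uniform across the critical angles.

We begin with the exact solution that will appear in the limit. Write $\theta_k=kx+k^2y-k^3t$. For $\kappa>0$ put
$$g=\gamma/2,\qquad a=g-\kappa,\qquad b=g+\kappa,\qquad v=\kappa^2+3g^2=b^2+\gamma a .$$
Given two constants $x_*$ and $\hat x$, define
$$\tau_*=1+e^{\eta_+}+e^{\eta_-}+A\,e^{\eta_++\eta_-},\qquad \eta_\pm=-2\kappa(x\mp\gamma y-vt-x_*),\tag{3}$$
$$A=1+\frac{2\kappa^2}{b}\int_0^{x-a^2t-\hat x}e^{-2aw}\,dw .\tag{4}$$
For $a\ne0$, $\tau_*$ equals, up to a trivial factor, the Wronskian of $e^{\theta_{-a}}+\alpha_1e^{\theta_{-b}}$ and $e^{\theta_b}+\alpha_2e^{\theta_a}+\alpha_3e^{\theta_{-b}}$ with suitable constants $\alpha_i$. Thus $2(\ln\tau_*)_{xx}$ solves (1) wherever $\tau_*>0$, and by continuity it does so for $a=0$ too.

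Where the upper limit in (4) is positive and of order $t$, there are three regimes.

- If $\gamma>2\kappa$, then $A$ is exponentially close to $\gamma^2/(\gamma^2-4\kappa^2)$. This is the O-type solution.
- If $\gamma<2\kappa$, the last term of (3) is, to exponential accuracy, a positive multiple of $e^{\theta_{-b}-\theta_b}$. This is the (3142)-type solution with $k$-parameters $(-b,a,-a,b)$, whose fifth term $e^{\theta_a-\theta_{-a}}$ is exponentially small.
- If $\gamma=2\kappa$, then $A=1+\kappa(x-\hat x)$ is linear in $x$.

We now turn to the initial value problem. Assume that $q$ is real and smooth, with $|q^{(n)}(x)|\le C_ne^{-\lambda|x|}$ for some $\lambda>0$ and all $n$. By the solution of (1)–(2) we mean the limit of the global $L^2$ solutions with smoothly cut-off data. Proposition 4 shows that this limit exists, is independent of the cutoff, solves (1) and attains (2).

Let $\kappa_1^2>\dots>\kappa_N^2>0$ be the positive eigenvalues of $\mathcal H=\partial^2+q$. Let $\varphi_i$ be the normalized eigenfunctions, with $\varphi_i\sim c_ie^{-\kappa_ix}$ as $x\to+\infty$. Define $a_i,b_i,v_i$ from $\kappa_i$ as above, and set
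$$Y_j=\{b_i:i<j\}\cup\{-a_i:i<j,\ a_i>0\},\qquad \beta_j(k)=\prod_{k'\in Y_j}\frac{k-k'}{k+k'},$$
$$M_{il}=\int_{\mathbb R}e^{\gamma\xi}\varphi_i\varphi_l\,d\xi,\qquad \Delta_j=\det(M_{il})_{i,l\le j},\qquad\Delta_0=1 .$$
The two phases of the $j$-th pattern are defined by
$$e^{2\kappa_jx_j}=\frac{c_j^2}{2\kappa_j}\,\beta_j(b_j)\beta_j(-a_j),\qquad e^{2a_j\hat x_j}=\frac{-2a_j\Delta_j}{c_j^2\,\beta_j(-a_j)^2\,\Delta_{j-1}} .\tag{5}$$
The second formula is defined for $\gamma<2\kappa_j$. Near $\gamma=2\kappa_j$, the function $M_{jj}+c_j^2/(2a_j)$ is analytic, and $\beta_j(0)^2=1$. Hence $\hat x_j$ continues analytically a little beyond $2\kappa_j$. For still larger $\gamma$ we hold it constant, since its value then has only an exponentially small effect.

Let $\tau_j$ be (3) with parameters $(\kappa_j,x_j,\hat x_j)$. Put $V_j=\max(b_j^2,v_j)$ and
$$\Omega_j=\{\,|x-V_jt|\le\delta t,\quad |y|\le((\kappa_j-g)_++\delta)\,t\,\}.$$
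This window contains the whole stem, together with pieces of the incident and reflected waves of length proportional to $t$.

**Theorem 1.** *(i) Let $1\le j\le N$ and let $J\subset(0,\infty)$ be a compact interval. There are $\delta,c>0$ such that, as $t\to\infty$,*
$$u=2(\ln\tau_j)_{xx}+O(e^{-ct})\qquad\text{uniformly for }\gamma\in J,\ (x,y)\in\Omega_j,$$
*provided $J$ contains none of $2\kappa_1,\dots,2\kappa_{j-1}$. The critical value $2\kappa_j$ is allowed. Without the proviso, the same holds with error $O(1/t)$.*

*(ii) Fix $\gamma$ and a compact subset of $(3g^2,\infty)\setminus\{V_1,\dots,V_N\}$. For $x/t$ in this set and $|y|\le\delta t$, with $\delta$ small, $u=O(e^{-ct})$. If $\gamma$ is one of the $2\kappa_i$, the bound is $O(1/t)$.*

For the leading pattern $j=1$ the proviso is void. Let $u_m$ be the maximum of $u(x,0,t)$ in $\Omega_j$. We omit the index $j$ in the next statement.

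**Corollary 2.** *Let $J$ satisfy the proviso. Evaluate $A$ and $p=A_x/A$ at $x=Vt$. Then, uniformly for $\gamma\in J$,*
$$u_m=\frac{(4\kappa-p)^2}{2(1+A^{-1/2})}+O(t^{-3/2}\ln t).\tag{6}$$
*At $\gamma=2\kappa$ this gives $u_m=8\kappa^2-4\sqrt{\kappa/t}+O(1/t)$. If $2\kappa$ is interior to $J$, then*
$$\sup_{\gamma\in J}u_m=8\kappa^2-(1+o(1))\frac{\ln t}{\kappa t},\tag{7}$$
*and any angle attaining this asymptotic value satisfies $2\kappa-\gamma\sim(\ln t)/(4\kappa^2t)$.*

For fixed $\gamma$, (6) tends to Miles' value. At finite time it rounds off the cusp of his curve. Indeed, for bounded $\zeta=4\kappa^2t(2\kappa-\gamma)$ we have $A\sim4\kappa^3t\,(e^\zeta-1)/\zeta$, so the transition occupies a range of angles of width $1/t$.

For the profile $q=2\,\mathrm{sech}^2x$ of [3], we have $N=1$, $\kappa=1$, $c_1^2=2$ and $M_{11}=\pi\gamma/(2\sin(\pi\gamma/2))$. Therefore
$$x_1=0,\qquad e^{2a\hat x_1}=(1+a)\frac{\pi a}{\sin\pi a}.$$
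At the critical angle $\hat x_1=1/2$, and the solution is exponentially close in $\Omega_1$ to the one generated by
$$\tau_1=1+2e^{-2(x-4t)}\cosh4y+\big(x+\tfrac12\big)e^{-4(x-4t)} .\tag{8}$$

Let $x_0$ be the position of the wall crest, defined by $Ae^{\eta_++\eta_-}=1$. As in [3], the stem length is the distance between the incident crests $\eta_\pm=0$ on the line $x=x_0$. It equals $L_s=\ln A(x_0)/(2\kappa\gamma)$, which gives
$$L_s=\begin{cases}(2-\gamma)t+\dfrac{2}{\gamma(\gamma+2)}\ln\dfrac{\pi\gamma}{(\gamma+2)\sin(\pi\gamma/2)}+o(1),&\gamma<2,\\[2ex] \frac14\ln4t+o(1),&\gamma=2.\end{cases}\tag{9}$$
The constant in the first line tends to $+\infty$ as $\gamma\to2$. This agrees with the excess stem length reported in [3] near the critical angle.

To prove these results we first construct the solution. Let $\Lambda_1(r)>\Lambda_2(r)>\cdots$ be the stationary Airy line ensemble [15]. Its curves are continuous, and it is determinantal with the extended Airy kernel. At fixed $r$ its kernel is the Airy kernel $K$. With $\ell=(3t)^{1/3}$, set
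$$\Gamma_i(s)=x+\ell\big(r^2-\Lambda_i(r)\big),\qquad r=(s-y)/\ell^2,$$
$$W[f]=\sum_i\int f(\Gamma_i(s),s)\,ds,\qquad\tau[f]=\mathbb E\,e^{W[f]} .\tag{10}$$
Let $\omega(\xi)=(1+\xi_+)^{-4}$. Call $f$ *admissible* if all $\partial_\xi^nf$ are continuous and $|\partial_\xi^nf(\xi,s)|\le C_n\,\omega(\xi-\gamma|s|)$. Note that $\partial_xW[f]=W[\partial_\xi f]$. Put $D=2+|x|+|y|+t$.

**Lemma 3.** *Let $f$ be admissible. The constants below are uniform for bounded $\gamma$ and bounded $C_n$.*

*(a) For $t\ge1$, each $\partial_x^n\ln\tau[f]$, $n\ge0$, is bounded by a constant times a power of $D$.*

*(b) For $0<t\le T$, each moment of $W[f]$ is bounded in the same way, and its exponential moments are bounded locally uniformly in $(x,y)$. As $t\to0$, $W[f]\to\frac12\int(\xi-x)_+f(\xi,y)\,d\xi$ in mean square.*

*Proof.* Since $\Gamma_i-\gamma|s|\ge\ell(r^2/2-\Lambda_i)-CD$, we have $W[|f|]\le CD^4Z_\ell$, where
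$$Z_\ell=\ell^2\int\sum_i\omega\big(\ell(r^2/2-\Lambda_i)\big)dr=4\ell^{3/2}\iint_{h>0}\frac{\mathcal N_r\big((\hat r^2/2-h)/\ell\big)}{(1+h)^5}\,dh\,d\hat r .$$
Here $\hat r=\ell^{1/2}r$, and $\mathcal N_r(\alpha)$ counts the curves with $\Lambda_i(r)\ge\alpha$.

Let $\lambda_n\in[0,1]$ be the eigenvalues of $K$ on $(\alpha,\infty)$. For $m\ge0$, the function $\mathcal L(m,\alpha)=\ln\mathbb Ee^{m\mathcal N_r(\alpha)}=\sum_n\ln(1+(e^m-1)\lambda_n)$ satisfies
$$\mathcal L\le Cme^m(1+\alpha_-)^{3/2}e^{-2\alpha_+},\qquad \mathcal L\le m\lceil(m-2\alpha)_+\rceil^2+C.\tag{11}$$
The first bound follows from the trace of $K$.

For the second, the $\lambda_n$ are the squared singular values of the kernel $\mathrm{Ai}(\alpha+z+z')$ on $L^2(0,\infty)$. We have $|\mathrm{Ai}(w)|\le Ce^{-\mathrm{Re}\,w}$ for $|\mathrm{Im}\,w|\le1$. Approximate the kernel in $z$ by Taylor polynomials of degree $k-1$ about the midpoints of the unit intervals of $[0,k]$, and by zero beyond $k$. The approximation has rank at most $k^2$ and Hilbert–Schmidt error at most $Ce^{-\alpha}2^{-k}$. Hence $\mathcal L\le mk^2+Ce^{m-2\alpha}4^{-k}$, and we take $k=\lceil(m-2\alpha)_+\rceil$.

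Hölder's inequality with the probability density $\varpi\propto(1+|\hat r|)^{-3/2}(1+h)^{-4}$ gives
$$\ln\mathbb Ee^{mZ_\ell}\le\iint\varpi\;\mathcal L\Big(m',\frac{\hat r^2/2-h}{\ell}\Big),\qquad m'=\frac{Cm\,\ell^{3/2}(1+|\hat r|)^{3/2}}{1+h}.$$
For $\ell\le1$ use the first bound in (11). Where $\hat r^2\le4(1+h)$ we have $m'\le Cm$, and the contribution is at most $C_m\int(1+h)^{-3}dh$. Elsewhere the factor $e^{-\hat r^2/2}$ dominates. Thus $\mathbb Ee^{mZ_\ell}\le C_m$.

For $\ell=1$ use the second bound and $m'\le\hat r^2/2+C(1+m)^4$. This gives $\ln\mathbb Ee^{mZ_1}\le C(1+m)^{11}$. For $\ell\ge1$ we have $Z_\ell\le\ell^2Z_1$.

These estimates give the bounds in (b). With Jensen's inequality they give (a) for $n=0$. For $n\geq1$, $\partial_x^n\ln\tau$ is a polynomial in the moments of the $W[\partial_\xi^kf]$ under the law $e^{W[f]}\,\mathbb P/\tau$. Under that law their exponential moments are at most $\exp(CD^C)$, so their moments are polynomially bounded.

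Finally, let $k_\ell(w)=\ell^{1/2}K(-w/\ell,-w/\ell)$. Then $k_\ell(w)\to w_+^{1/2}/\pi$ as $\ell\to0$, and $k_\ell(w)\le C(1+w_+)^{1/2}e^{-w_-}$. By dominated convergence,
$$\mathbb EW=\iint f(\xi,y+\ell^{3/2}\hat r)\,k_\ell(\xi-x-\hat r^2)\,d\xi\,d\hat r\to\tfrac12\int(\xi-x)_+f(\xi,y)\,d\xi .$$
At fixed $s$, the variance of $\sum_if(\Gamma_i,s)$ is at most $\ell^{-3/2}\int f^2k_\ell\,d\xi$. Minkowski's inequality in $s$ then bounds the standard deviation of $W$ by $C\ell^{3/4}$. ∎

We use two known facts.

First, (1) is globally well posed for real data in $L^2(\mathbb R^2)$, and the solution depends analytically on the data [16].

Second, let $F(z,z')$ be a real analytic kernel on $L^2(0,\infty)$ that decays exponentially with its derivatives, tends to zero as $x\to+\infty$, and satisfies
$$F_x=F_z+F_{z'},\qquad F_y=F_{zz}-F_{z'z'},\qquad F_t=-F_{zzz}-F_{z'z'z'}.\tag{12}$$
If $\det(1+F)>0$, then $2\partial_x^2\ln\det(1+F)$ solves (1) [14,17].

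**Proposition 4.** *For admissible $f$, $u=2(\ln\tau[f])_{xx}$ solves (1) in distributions for $t>0$. As $t\to0$ it tends to $f$, locally uniformly in $x$ for each $y$. It is the limit of the $L^2$ solutions with data $\phi(x/n,y/n)f$, for any $\phi\in C_c^\infty$ equal to $1$ near the origin.*

*Proof.* Define
$$\Psi(x,y)=\frac1{2\pi i}\int e^{\theta_k}dk=\ell^{-1}e^{xy/\ell^3+2y^3/(3\ell^6)}\,\mathrm{Ai}\big(x/\ell+y^2/\ell^4\big),$$
where $k$ runs up a vertical line far to the left. This function satisfies $\Psi_y=\Psi_{xx}$ and $\Psi_t=-\Psi_{xxx}$, and it is $O(e^{-nx})$ for every large $n$. After a conjugation, the extended Airy kernel in the variables $(\xi,s)$ becomes
$$\int_0^\infty\Psi(x+z-\xi,s-y)\,\Psi(x+z-\xi',y-s')\,dz-\mathbf 1_{s>s'}\,e^{(s-s')\partial^2}(\xi,\xi').\tag{13}$$

Suppose that $f$ is continuous and compactly supported in the strip $|s|\le L$. Let $U$ be the propagator of $\psi_s=\psi_{\xi\xi}+f\psi$ from $-L$ to $L$. We claim that $\tau[f]=\det(1+F)$, where
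$$F(z,z')=\big\langle\Psi(x+z-\cdot,\,y-L),\ (U-e^{2L\partial^2})\,\Psi(x+z'-\cdot,\,-y-L)\big\rangle .\tag{14}$$

Replace the integral in $W$ by a Riemann sum. Write (13) as $\mathsf a\mathsf b-\mathsf T$, where $\mathsf a\mathsf b$ is the $z$-integral, and let $\mathsf g=e^{f\Delta s}-1$. Since $\mathsf{gT}$ is nilpotent, the expectation equals
$$\det(1-\mathsf{gT}+\mathsf{gab})=\det\big(1+\mathsf b(1-\mathsf{gT})^{-1}\mathsf{ga}\big).$$
The last kernel is (14) with $U$ replaced by its Trotter approximation.

Now refine the mesh. By the Feynman–Kac formula, the kernels $U-e^{2L\partial^2}$ converge pointwise. They are bounded by $Ce^{-c(\xi^2+\xi'^2)}$, because the Brownian bridge must visit the support of $f$. Hence the kernels $F$ converge with the bound $Ce^{-z-z'}$, and the Fredholm series converge by Hadamard's inequality.

On the other side, the Riemann sums converge for each curve. The curves of high index contribute uniformly little in mean, since $\mathbb E\mathcal N_r(\alpha)<\infty$. The exponentials are uniformly integrable by Hölder's inequality and (11). This proves (14). The kernel satisfies (12), so $u$ solves (1) when $f$ has compact support.

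Next we identify $u$ with the $L^2$ solution for such admissible $f$. Both solutions with data $\epsilon f$ are real analytic in $\epsilon\in\mathbb R$, so it suffices to compare their Taylor coefficients at $\epsilon=0$. Those of $u$ are second $x$-derivatives of cumulants of $W$. By Lemma 3(b) they are tempered uniformly in $t\le T$ and have the correct limits at $t=0$.

If the coefficients agree below order $n$, their difference at order $n$ is a tempered solution of the linearized equation with zero data. Its Fourier transform therefore vanishes wherever the $x$-frequency is nonzero. After testing in $y$, the difference is a polynomial in $x$. One coefficient is in $L^2$, and the other tends to zero as $x\to+\infty$ by (14). So the polynomial vanishes.

For general $f$, Lemma 3 and dominated convergence show that the cut-off solutions converge to $u$, locally boundedly. Hence $u$ solves (1). By Lemma 3(b), $\ln\tau$ tends to $\frac12\int(\xi-x)_+f\,d\xi$ as $t\to0$, with locally bounded $x$-derivatives. Thus $u\to f$. ∎

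We may now truncate the profile. Let $q_R$ be a smooth cutoff of $q$, equal to $q$ on $[1-R,R-1]$ and supported in $[-R,R]$. Let $f,f_R$ be the corresponding data (2). The function
$$\epsilon\mapsto\ln\tau[f_R+\epsilon e^{\lambda R/2}(f-f_R)]$$
is convex, and by Lemma 3 it is $O(D^C)$ on $[-1,1]$. Therefore
$$|\ln\tau[f]-\ln\tau[f_R]|\le CD^Ce^{-\lambda R/2}\qquad(t\ge1).\tag{15}$$

The spectral data $\kappa_i,c_i,x_j,\hat x_j$ of $q_R$ converge to those of $q$ exponentially in $R$. For $\kappa_i$, and for $\varphi_i$ in the supremum norm, this is regular perturbation theory. For the other quantities, use the uniform expansion $\varphi_i=c_ie^{-\kappa_i\xi}(1+O(e^{-\lambda\xi}))$ for $\xi\ge0$, and split the integrals at a small multiple of $R$. Any additional eigenvalues of $q_R$ tend to zero and will play no role.

Until the last step of the proof of Theorem 1, all spectral data refer to $q_R$. For $\mathrm{Re}\,Q>0$, let $\chi(\xi,Q)$ be the solution of $\mathcal H\chi=Q^2\chi$ that is proportional to $e^{Q\xi}$ for $\xi<-R$ and equals $e^{Q\xi}+\rho(Q)e^{-Q\xi}$ for $\xi>R$.

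By standard scattering theory [18], $\chi$ and $\rho$ are meromorphic. Their poles are simple and lie at the $\kappa_i$, with residues $c_i\varphi_i$ and $c_i^2$. Away from the poles and the imaginary axis,
$$|\chi|\le Ce^{\xi\,\mathrm{Re}\,Q},\qquad|\rho|\le Ce^{2R\,\mathrm{Re}\,Q},$$
uniformly in large $R$. Put
$$E^\pm(Q)=e^{\theta_{-g-Q}(x,\pm y,t)},\qquad X^\pm(Q)=e^{-\theta_{Q-g}(x,\pm y,t)},$$
so that
$$E^\pm X^\pm=e^{-2Q(x\mp\gamma y-3g^2t)+2Q^3t}.\tag{16}$$

**Lemma 5.** *We have $\tau[f_R]=\det(1+F)$, with*
$$F(z,z')=\int_{\mathbb R}\big[\Phi^+(z,\xi)\Phi^-(z',\xi)-\Psi^+(z,\xi)\Psi^-(z',\xi)\big]d\xi,$$
$$\Phi^\pm(z,\xi)=\frac{e^{g\xi}}{2\pi i}\int_{\mathrm{Re}\,Q=\sigma_0}E^\pm(Q)\,e^{-(g+Q)z}\chi(\xi,Q)\,dQ .$$
*Here $\sigma_0$ is large, and $\Psi^\pm=\Psi(x+z-\xi,\pm y)$ is the same integral with $e^{Q\xi}$ in place of $\chi$.*

*Proof.* Apply (14) to $f_R\mathbf 1_{|s|\le L}$ and split $U$ at $s=0$. This gives the stated formula with functions $\Phi_L^\pm$, which solve backward heat equations on $0<s<L$. The substitution $\psi=e^{g\xi-g^2s}h(\xi-\gamma s,s)$ turns $-\psi_s=\psi_{\xi\xi}+f_R\psi$ into $-h_s=\mathcal Hh$. By Duhamel's formula,
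$$\Phi^\pm_L-\Psi^\pm=\frac{e^{g\xi}}{2\pi i}\int dQ\,E^\pm(Q)\,e^{-(g+Q)z}\int_0^Le^{s(\mathcal H-Q^2)}\big(q_Re^{Q\,\cdot}\big)\,ds .$$
Take the contour along the rays $\sigma_0+e^{\pm i\pi/5}\mathbb R_+$. On them $\mathrm{Re}\,Q^2\ge\sigma_0^2$, and $E^\pm$ decays like $e^{-c|Q|^3}$.

Since $\sigma_0$ is arbitrary, the heat kernel bound shows that $e^{n(z+|\xi|)}(\Phi_L^\pm-\Psi^\pm)$ converges uniformly as $L\to\infty$, for every $n$. The inner integral tends to $(Q^2-\mathcal H)^{-1}(q_Re^{Q\cdot})=\chi-e^{Q\xi}$, and we may then straighten the contour. The determinants converge by Hadamard's inequality, and the expectations converge by Lemma 3. ∎

*Proof of Theorem 1.* By compactness, it suffices to let $\gamma$, $x/t$ and $y/t$ vary within $O(\delta)$ of a fixed $\gamma_0$ and one of two base sets:

- **(A)** $x=b_j^2t$, $|y|\le|a_j|t$, when $a_j\le0$ at $\gamma_0$;
- **(B)** $x=Vt$, $y=0$, where either $V=v_j$ and $a_j>0$ at $\gamma_0$, or $V$ is as in (ii).

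In (ii), let $j-1$ be the number of $V_i>V$, put $\kappa_{N+1}=0$, and omit the index $j$ from all matrices below.

Take $R=\delta t$. We call a quantity *negligible* if it is $O(e^{-ct})$ with $c$ independent of $\delta$. Factors $e^{C\delta t}$ are absorbed by choosing $\delta$ small.

*Step 1: sizes of the exponentials.* Choose $\sigma>0$ slightly below $\kappa_j$ in (i), and slightly above $\kappa_j$ in (ii). Require that neither $\sigma$ nor $\sigma+\gamma_0$ equals any $\kappa_i$. For $\kappa_i>\sigma$ put
$$E_i^\pm=E^\pm(\kappa_i),\qquad X_i^\pm=\mathbf 1_{\kappa_i<\sigma+\gamma}\,X^\pm(\kappa_i),\qquad d_i^\pm=E_i^\pm\max(1,X_i^\pm).$$
Only the products $E^+E^-$, $X^+X^-$ and $E^\pm X^\pm$ will occur. In case (A) we may therefore multiply $E^\pm$ by $e^{\mp b_j^2y}$ and $X^\pm$ by $e^{\pm b_j^2y}$. With $V=b_j^2$ in case (A), on both base sets we then have
$$\ln E^\pm=(k^2-V)(kt\pm y)\Big|_{k=Q+g},\qquad\ln X^\pm=(k^2-V)(kt\mp y)\Big|_{k=Q-g}.$$

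Call $i<j$ a *Mach index* if $a_i<0$ at $\gamma_0$. Call $i\le j$ *regular* if $a_i>0$ at $\gamma_0$. On the base sets,
$$|y|/t<g+\sigma<\sqrt V,\qquad x-\gamma|y|>(3g^2+\sigma^2)t,\qquad V<V_i\ \ (i<j).$$
In case (A) also $|y|/t<|a_i|$ for $i<j$. Together with (16), these inequalities give the following.

1. On $\mathrm{Re}\,Q=\sigma$, we have $|E^\pm|+|E^\pm X^\pm|\le e^{-ct(1+|\mathrm{Im}\,Q|^2)}$.
2. For $i<j$ we have $d_i^\pm\ge e^{ct}$, while $d_j^\pm=e^{O(\delta t)}$.
3. $X_i^\pm$ is negligible for Mach indices, and $1/X_i^\pm$ is negligible for regular indices.

*Step 2: moving the contours.* Write $\chi'=\chi(\xi,Q')$, $\rho'=\rho(Q')$ and $w=Q+Q'-\gamma$. Split the integral in Lemma 5 at $\xi=R$. Then $F$ is a sum of four double contour integrals against $E^+(Q)E^-(Q')e^{-(g+Q)z-(g+Q')z'}$, with integrands
$$\int_{-\infty}^Re^{\gamma\xi}\big(\chi\chi'-e^{(Q+Q')\xi}\big)d\xi,\qquad\frac{\rho\,e^{(\gamma-Q+Q')R}}{Q-Q'-\gamma},\qquad\frac{\rho'e^{(\gamma+Q-Q')R}}{Q'-Q-\gamma},\qquad\frac{\rho\rho'e^{-wR}}{w}.$$
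All contours lie at real part $\sigma_0$, except that we place $Q'$ in the second term, and $Q$ in the third, at real part $\sigma$.

Move the contours in the first three terms to real part $\sigma$. Apart from the residues at the $\kappa_i$, the poles $Q=Q'+\gamma$ and $Q'=Q+\gamma$ contribute $H^+$ and $(H^-)^T$. These are given by
$$H^\pm=e^{-gz}h^\pm e^{gz'},\qquad h^\pm(z,z')=\frac1{2\pi i}\int_{\mathrm{Re}\,Q=\sigma+\gamma}\rho\,E^\pm X^\pm e^{-Q(z+z')}dQ .$$

In the fourth term, first move both contours to real part $\sigma+\gamma$. In each resulting residue term, the other contour can be moved on to $\sigma$ without meeting $w=0$. From the remaining double integral subtract $H^+(H^-)^T$. Its integrand becomes $\rho\rho'(e^{-wR}-X^+X^-)/w$.

Now $X^+(Q)X^-(Q')=e^{-w\Xi}$, where
$$\Xi=x+(k-k')y-(k^2-kk'+k'^2)t,\qquad k=Q-g,\quad k'=Q'-g.$$
Hence
$$\frac{e^{-wR}-X^+X^-}{w}=\int_R^\Xi e^{-w\xi}d\xi\tag{17}$$
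has no pole at $w=0$. This cancellation is the source of the uniformity in $\gamma$. Moving these last contours to $\sigma$, we obtain
$$1+F=(1+H^+)(1+H^-)^T+e^{-gz}Ge^{-gz'} .\tag{18}$$

Each term of $G$ has the form $E^+(Q)E^-(Q')e^{-Qz-Q'z'}$ times a coefficient. Each of $Q,Q'$ is either integrated over real part $\sigma$ or equal to some $\kappa_i>\sigma$. By (17), the coefficient is at most
$$e^{C\delta t}(1+|Q|^2+|Q'|^2)\max(1,|X^+|)\max(1,|X^-|),$$
with $X_i^\pm$ used at the poles.

Put $e_i=e^{-\kappa_iz}$. The terms in which both variables are at poles sum to $\sum\mathsf N_{il}\,e_i\otimes e_l$, where
$$\mathsf N_{il}=c_i^2c_l^2E_i^+E_l^-\mu_{il},\qquad\mu_{il}=\frac1{c_ic_l}\int_{-\infty}^Re^{\gamma\xi}\varphi_i\varphi_l\,d\xi+\frac{X_i^+X_l^--e^{(a_i+a_l)R}}{a_i+a_l}.\tag{19}$$
Similarly, $h^\pm$ is $\sum_ic_i^2E_i^\pm X_i^\pm\,e_i\otimes e_i$ plus an integral over $\mathrm{Re}\,Q=\sigma$.

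*Step 3: reduction to a finite determinant.* From (18),
$$\det(1+F)=\det(1+\mathcal K\mathcal J),\qquad\mathcal K=\begin{pmatrix}h^+&G\\0&h^-\end{pmatrix},\qquad\mathcal J=\begin{pmatrix}1&0\\e^{-\gamma z}&1\end{pmatrix}.$$
Indeed, when $1+h^\pm$ are invertible, both sides equal
$$\det(1+h^+)\det(1+h^-)\det\big(1+e^{-\gamma z}(1+h^+)^{-1}G(1+h^-)^{-1}\big).$$
The general case follows by analyticity.

Let $\tau_\sharp$ be the determinant obtained by discarding every term of $\mathcal K$ that contains a line integral. Factor $d_i^\pm$ out of $E_i^\pm$ and regard the $d_i^\pm$ as independent variables. The terms containing $d_i^+$ have range spanned by $(e_i,0)$. The transposes of the terms containing $d_i^-$ have range spanned by $(0,e_i)$. Both determinants are therefore affine in each $d_i^\pm$.

When all $d_i^\pm\in\{0,1\}$, the retained part $K_0$ of $\mathcal K\mathcal J$ has rank at most $2j$ and norm at most $e^{C\delta t}$. By Step 1, the discarded part $S$ has negligible trace norm. The inequality $|\det(1+K_0+S)|\le\det(1+|K_0|)\det(1+|S|)$ [19] and Cauchy's estimate give
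$$|\det(1+K_0+S)-\det(1+K_0)|\le C(1+\|K_0\|)^{2j}\|S\|_1 .$$
A multi-affine function is determined by its values at these points, so
$$|\tau[f_R]-\tau_\sharp|\le Ce^{-ct}\prod_{i<j}d_i^+d_i^- .\tag{20}$$

Let $\mathsf C_{il}=1/(\kappa_i+\kappa_l)$, $\mathsf B_{il}=1/(b_i+b_l)$ and $\mathsf D^\pm=\mathrm{diag}(c_i^2E_i^\pm X_i^\pm)$. Block row and column operations give
$$\tau_\sharp=\det\begin{pmatrix}1+\mathsf D^+\mathsf C+\mathsf{NB}&\mathsf{NC}\\ \mathsf D^-\mathsf B&1+\mathsf D^-\mathsf C\end{pmatrix}=\det\begin{pmatrix}1+\mathsf D^+\mathsf C&-\mathsf N\\ \mathsf B&1+\mathsf{CD}^-\end{pmatrix}.\tag{21}$$

*Step 4: evaluation.* Label the rows of the last matrix by $(-a_1,\dots,-a_j,b_1,\dots,b_j)$ and its columns by $(b_1,\dots,b_j,-a_1,\dots,-a_j)$. The entries of $\mathsf B$ and $\mathsf C$ then have the Cauchy form $1/(k+k')$ in the labels.

Measure row $-a_i$ against $1+d_i^+$, and column $-a_l$ against $1+d_l^-$. By Step 1, (17) and (19), the following changes are negligible on this scale. They therefore stay within the error (20).

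- Delete the entries of the identity matrices for $i<j$.
- Set $X_i^\pm=0$ for Mach indices.
- If one of $i,l$ is regular, replace $\mu_{il}$ by $0$ when the other is a Mach index, and by $X_i^+X_l^-/(a_i+a_l)$ otherwise.

For Mach indices $i,l$ we now have $\mu_{il}=M_{il}/(c_ic_l)$, which is a positive definite Gram matrix. Eliminate the corresponding rows and columns $-a_i$.

At most one index $m$ is neither Mach nor regular. Its diagonal entry is the only one affected by this elimination, and becomes
$$\mu_{mm}\ \longrightarrow\ \frac{\Delta_m}{c_m^2\Delta_{m-1}}+\frac{X_m^+X_m^-}{2a_m},\qquad X_m^+X_m^-=e^{2a_m(x-a_m^2t)} .\tag{22}$$
The two poles at $a_m=0$ cancel. Apart from this entry and the two remaining identity entries, the matrix is a Cauchy matrix with scaled rows and columns.

Suppose first that no $i<j$ has $a_i=0$ at $\gamma_0$. Eliminate the labels in $Y_j$, using the Cauchy identity
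$$\frac1{k+k'}-\sum_{n,n'\in Y_j}\frac{(\mathsf Y^{-1})_{nn'}}{(k+n)(n'+k')}=\frac{\beta_j(k)\beta_j(k')}{k+k'},\qquad\mathsf Y=\Big(\frac1{n+n'}\Big)_{n,n'\in Y_j}.$$
The two eliminations produce the factor $\prod_{i<j}d_i^+d_i^-$, times a constant bounded away from zero. In (ii) nothing else remains.

In (i) there remains a $2\times2$ determinant. Omitting the index $j$, and using (5), (16) and (22), it is
$$\det\begin{pmatrix}1+e^{\eta_+}&-\dfrac{2\kappa^2\,\vartheta\,e^{\eta_++\eta_-}}{a\,\beta(b)^2}\\[2ex]\dfrac{\beta(b)^2}{2b}&1+e^{\eta_-}\end{pmatrix}=\tau_j,\qquad\vartheta=1-e^{-2a(x-a^2t-\hat x)} .$$
If $j$ is regular, the calculation gives $1$ in place of $\vartheta$, and the difference is negligible.

In $\Omega_j$ we have $x-a^2t-\hat x\ge ct$, so $\tau_j\ge1$. Each $\ln d_i^\pm$ with $i<j$ is affine in $x$. Thus (20) shows that $\ln\tau[f_R]-\ln\tau_j$ is affine in $x$ up to a negligible error. In (ii) the same holds with $\tau_j$ replaced by $1$.

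Suppose next that $a_m=0$ at $\gamma_0$ for some $m<j$. Eliminate the label $-a_m$ last, and let $\beta$ be the product over the other labels of $Y_j$. As above, the Cauchy entry at $(-a_m,-a_m)$ acquires the factor $1-e^{-2a_m\Xi_m}$, where $\Xi_m=x-a_m^2t+O(1)\ge ct$.

Eliminating it produces a prefactor proportional to $E_m^+E_m^-X_m^+X_m^-/\nu$, and leaves the Cauchy entries
$$\beta(k)\beta(k')\Big[\frac1{k+k'}+\frac{\nu}{(k-a_m)(k'-a_m)}\Big],\qquad\nu=\frac{2a_m}{1-e^{-2a_m\Xi_m}} .$$
For $\nu=2(a_m)_+$ these are exactly $\beta_j(k)\beta_j(k')/(k+k')$. Uniformly in $a_m$,
$$|\nu-2(a_m)_+|\le\Xi_m^{-1},\qquad-\nu_x=(\ln\nu)_{xx}=\frac{a_m^2}{\sinh^2(a_m\Xi_m)}\le\Xi_m^{-2},$$
and $\nu_{xx}=O(\Xi_m^{-2})$. We thus obtain an explicit approximation to $\ln\tau[f_R]$ with negligible error. Its second $x$-derivative is $(\ln\tau_j)_{xx}+O(1/t)$ in (i), and $O(1/t)$ in (ii).

*Step 5: differentiation.* By (15), the approximation of Step 4 also holds for $\ln\tau[f]$, with exponentially small error. The third $x$-derivative of this error is polynomially bounded, by Lemma 3(a) and the explicit formulas. Interpolation on unit intervals shows that its second derivative is exponentially small.

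Finally, $(\ln\tau_j)_{xx}$ is Lipschitz in $(\kappa_j,x_j,\hat x_j)$ with constant $O(t)$. We may therefore replace the spectral data of $q_R$ by those of $q$. ∎

*Proof of Corollary 2.* On $y=0$ put $\varepsilon=A^{-1/2}$ and $\psi=\eta_++\frac12\ln A$. Then $\tau_j=2e^\psi(\cosh\psi+\varepsilon)$. From (4),
$$p+2a=\frac{2g^2}{b}\varepsilon^2,\qquad p_x=-p(p+2a),\qquad\varepsilon_x=-\tfrac12p\varepsilon .$$
Let $\Xi=x-a^2t-\hat x\ge ct$. Jensen's inequality in (4) gives $A\ge c\,\Xi e^{-a\Xi}$. For $a\ge0$ use $p\le Ce^{-2a\Xi}/A$, and for $a<0$ use $p\le2|a|+C\varepsilon^2$. In both cases $p\varepsilon=O(t^{-3/2})$, uniformly in $\gamma$. Differentiating twice,
$$u=\frac{(4\kappa-p)^2}{2}\,\frac{1+\varepsilon\cosh\psi}{(\cosh\psi+\varepsilon)^2}+O(t^{-3/2}).$$

The last fraction decreases to zero as $|\psi|$ grows, and equals $1/(1+\varepsilon)$ at $\psi=0$. Also $\psi_x=p/2-2\kappa\le-c$. So the maximum of $u$ lies within $O(1)$ of the zero $x_0$ of $\psi$. Since $\ln A=2a_-\Xi+O(\ln t)$, we have $x_0=Vt+O(\ln t)$. The $x$-derivatives of $p$ and $\varepsilon$ are $O(t^{-3/2})$, and (6) follows. At $a=0$ we have $A=4\kappa^3t+O(1)$ and $p=O(1/t)$, which gives the critical amplitude.

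For (7), note that
$$8\kappa^2-u_m=\frac{8\kappa^2\varepsilon+4\kappa p-p^2/2}{1+\varepsilon}+O(t^{-3/2}\ln t).$$
Recall that $\zeta=4\kappa^2t(2\kappa-\gamma)$, and fix $\epsilon\in(0,1)$.

- At $\zeta=\ln t+\ln\ln t$ we have $\varepsilon=O(1/t)$ and $p\sim(\ln t)/(4\kappa^2t)$. The deficit is $(1+o(1))(\ln t)/(\kappa t)$.
- If $\zeta\le(1-\epsilon)\ln t$, then $A\le Ct^{2-\epsilon}$. The deficit is at least $ct^{-1+\epsilon/2}$.
- If $\zeta\ge(1+\epsilon)\ln t$, then $p\ge\zeta/(4\kappa^2t)$. The deficit is at least $(1+\epsilon+o(1))(\ln t)/(\kappa t)$.

These three cases prove (7) and locate the optimal angle. ∎

To summarize, along the wall and ahead of the line $x=3\gamma^2t/4$, a V-shape wave of arbitrary localized profile separates into one reflection pattern for each of its solitons. Solitons with $2\kappa_j>\gamma$ form Mach stems and those with $2\kappa_j<\gamma$ reflect regularly, so both kinds can occur in the same solution.

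In the language of [3], the $j$-th pair of initial chords, $[-b_j,-a_j]$ and $[a_j,b_j]$, is completed separately from the other pairs. The faster patterns and the shape of $q$ affect only the two phases (5). At the critical angle the inner endpoints $\pm a_j$ merge. The completion is then the confluent solution exemplified by (8), and its linear factor produces the logarithmic stem.

We have not treated arms with different profiles, the dispersive region behind $x=3\gamma^2t/4$, or the far ends of the reflected waves, where modulation theory predicts curved solitons [7,8].

**References**

[1] B. B. Kadomtsev and V. I. Petviashvili, Sov. Phys. Dokl. **15**, 539 (1970).

[2] J. W. Miles, J. Fluid Mech. **79**, 157 and 171 (1977).

[3] Y. Kodama, M. Oikawa and H. Tsuji, arXiv:0904.2620.

[4] S. Chakravarty and Y. Kodama, arXiv:0710.1456 and arXiv:0902.4433.

[5] C.-Y. Kao and Y. Kodama, arXiv:1004.0407.

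[6] Y. Kodama, arXiv:1004.4607.

[7] S. Ryskamp, M. A. Hoefer and G. Biondini, arXiv:2110.13789.

[8] G. Han, Y. Kodama, C. Li and L. Sun, arXiv:2503.01093.

[9] J. Wang and M. A. Hoefer, arXiv:2610.31425.

[10] T. Mizumachi, arXiv:1512.08334 and arXiv:2610.16378.

[11] D. Wu, *The inverse scattering theory of Kadomtsev–Petviashvili II equations*, J. Nonlinear Waves (2025).

[12] J. Quastel and C. A. Rodriguez, arXiv:2611.31500.

[13] A. Borodin, I. Corwin and D. Remenik, arXiv:1301.7450.

[14] K. Matetski, J. Quastel and D. Remenik, arXiv:1701.00018; J. Quastel and D. Remenik, arXiv:1908.10353.

[15] M. Prähofer and H. Spohn, J. Stat. Phys. **108**, 1071 (2002); I. Corwin and A. Hammond, Invent. Math. **195**, 441 (2014).

[16] J. Bourgain, Geom. Funct. Anal. **3**, 315 (1993); M. Hadac, arXiv:math/0611197.

[17] V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. **8**, 226 (1974); C. Pöppe, Inverse Problems **5**, 613 (1989).

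[18] P. Deift and E. Trubowitz, Comm. Pure Appl. Math. **32**, 121 (1979).

[19] E. Seiler and B. Simon, Proc. Natl. Acad. Sci. USA **72**, 3277 (1975).
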